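\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\diam}{diam}

\title{Dimension Reduction for Clustering with Discrete Centers:\\ Tight Bounds and All Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random linear map can preserve clustering costs in far fewer dimensions than it needs to preserve all distances. For discrete $k$-median and $k$-means, whose centers are data points, Jiang, Krauthgamer, Sapir, Silwal and Yue [ITCS 2026] proved that dimension $O(\eps^{-2}(\ddim\cdot\log\frac1\eps+\log k))$ suffices for all near-optimal sets of centers, where $\ddim$ is the doubling dimension. They asked whether all \emph{partitions} can be preserved in a dimension that is independent of the number of points $n$.

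We show that dimension $O(\eps^{-2}(\ddim+\log k))$ suffices for both tasks, and that no oblivious linear map does better. If the centers come from a separate candidate set, only that set needs to be doubling.

More generally, for discrete $(k,z)$-clustering we determine the optimal target dimension for preserving the value, the centers, the partitions, and the centers together with the partitions. The bounds are tight up to an absolute constant, jointly in $\eps$, $k$, $z$, $n$, the doubling dimension, the failure probability and the approximation threshold.
\end{abstract}

\section{Introduction}

By the Johnson--Lindenstrauss (JL) Lemma~\cite{JL84}, a random linear map into dimension $O(\eps^{-2}\log n)$ is likely to keep all distances among $n$ given points within factor $1\pm\eps$. The map is \emph{oblivious}: it is drawn without looking at the data. An algorithm for a particular problem usually needs less than all distances, and can then hope for a smaller dimension.

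We study this for \emph{$(k,z)$-clustering}. Given a dataset $P\subset\R^d$, one seeks a set $C$ of at most $k$ centers that minimizes
\[
\cost(P,C):=\sum_{p\in P}\dist(p,C)^z .
\]
The cases $z=1$ and $z=2$ are $k$-median and $k$-means. If the centers may lie anywhere in $\R^d$, then for fixed $z$ dimension $O(\eps^{-2}\log\frac k\eps)$ preserves the cost of every partition, as shown by Makarychev, Makarychev and Razenshteyn~\cite{MMR19} following~\cite{BZD10,CEMMP15,BBCGS19}. Our subject is the \emph{discrete} problem, where $C\subseteq P$; we write $\opt(P)$ for its optimum. Here a Gaussian map may need dimension $\Omega(\log n)$ even for constant $k$~\cite{CW22}.

Jiang, Krauthgamer, Sapir, Silwal and Yue~\cite{JKSSY26} got around this obstacle using the doubling dimension $\ddim(P)$. Their main theorem states that a Gaussian map into dimension
\begin{equation}\label{eq:old}
O\Big(z^2\eps^{-2}\big(\ddim(P)\log\tfrac z\eps+z\log\tfrac z\eps+\log k+\log\log\alpha\big)\Big)
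\end{equation}
barely increases the optimum, and leaves every $C$ with cost at least $\min\{(1-\eps)\cost(P,C),\alpha\opt(P)\}$. For partitions they needed a $\log\log n$ term, and they left open whether it can be avoided. They also gave lower bounds for Gaussian maps and $z=1$, which miss the upper bounds by a factor $\log\frac1\eps$, and suggested that such bounds hold for all oblivious linear maps. This leads to the following question.

\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering What is the optimal target dimension for discrete clustering,\\ and does preserving all partitions force it to grow with $n$?}}
\end{center}

\subsection{Main results}

We answer both parts. In this subsection $z$ and $\alpha$ are constants, and $G\in\R^{t\times d}$ is a \emph{Gaussian JL map}, meaning that its entries are independent $N(0,\frac1t)$ variables. Our first result removes the factor $\log\frac1\eps$ from~\eqref{eq:old} and makes the guarantee two-sided.

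\begin{theorem}[Informal version of Theorem~\ref{thm:centers}]\label{thm:inf-centers}
For some $t=O(\eps^{-2}(\ddim(P)+\log k))$, the following holds with probability at least $2/3$. Every $C\subseteq P$, $|C|\le k$, that costs at most $\alpha\opt(P)$ in one of the two spaces satisfies $\cost(G(P),G(C))\in(1\pm\eps)\cost(P,C)$.
\end{theorem}

Our main result settles the open question of~\cite{JKSSY26}. The cost of a partition $\calP=(S_1,\dots,S_k)$ of $P$ is $\cost(\calP):=\sum_i\min_{c\in S_i}\sum_{p\in S_i}\|p-c\|^z$.

\begin{theorem}[Informal version of Theorem~\ref{thm:partitions}]\label{thm:inf-partitions}
For some $t=O(\eps^{-2}(\ddim(P)+\log k))$, with probability at least $2/3$, every partition $\calP$ of $P$ into at most $k$ parts satisfies
\[
\cost(G(\calP))\in(1\pm\eps)\cost(\calP).
\]
\end{theorem}

This applies to all partitions, however expensive. It therefore also covers constrained problems, such as clustering with capacities or fairness requirements: a $\beta$-approximate feasible partition of $G(P)$ is $(1+O(\eps))\beta$-approximate for $P$, for every $\beta\ge1$.

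\paragraph{Candidate centers.}
Both theorems extend to centers taken from a finite set $Q$, with $\ddim(Q)$ in place of $\ddim(P)$ and no assumption on $P$. The corresponding extension of~\eqref{eq:old} in~\cite{JKSSY26} depends on $\ddim(P\cup Q)$.

\paragraph{Matching lower bounds.}
We show that every oblivious linear map needs dimension $\Omega(\eps^{-2}(\ddim(P)+\log k))$, even to preserve the optimal value. Not every JL map attains this: for matrices of random signs, no dimension independent of $n$ suffices (Proposition~\ref{prop:signs}).

\subsection{The optimal dimension for each notion of solution}\label{sec:notions}

We now let all parameters vary. Following~\cite{JKSSY26}, we consider four guarantees for a linear map $G$, and attach a number $\Phi$ to each. Logarithms are to base $2$.
\begin{enumerate}
\item \textbf{Value} ($\Phi=\log(4z)$). We have $\opt(G(P))\in(1\pm\eps)\opt(P)$.
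\item \textbf{Centers, with threshold $\alpha\ge1$} ($\Phi=\log(4z\alpha^{1/z})$). The conclusion of Theorem~\ref{thm:inf-centers} holds.
\item \textbf{Partitions} ($\Phi=2^z$). The conclusion of Theorem~\ref{thm:inf-partitions} holds.
\item \textbf{Centers and partitions} ($\Phi=\infty$). Every assignment $f\colon P\to P$ with at most $k$ distinct values satisfies $\sum_p\|Gp-Gf(p)\|^z\in(1\pm\eps)\sum_p\|p-f(p)\|^z$.
\end{enumerate}
The last guarantee implies the others, and each of them implies the first. The \emph{one-sided} version of a guarantee asks only that $\opt(G(P))\le(1+\eps)\opt(P)$ and that no cost falls below $1-\eps$ times its original value. For centers, it asks that $\cost(G(P),G(C))\ge\min\{(1-\eps)\cost(P,C),\alpha\opt(P)\}$ for all $C$, as in~\cite{JKSSY26}. The one-sided versions are weaker, but still imply the value guarantee.

\begin{theorem}\label{thm:all}
Fix one of the four guarantees, and consider datasets with at most $n$ points and doubling dimension at most $\lambda\ge1$. For $0<\eps<\frac12$ and $0<\delta\le\frac13$, let
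\[
t^*:=z^2\eps^{-2}\Big(\lambda+\log\frac k\delta+\log\min\big\{\Phi,\ \log(4n^{1/z})\big\}\Big).
\]
There are absolute constants $A,\lambda_0,\eps_0>0$ such that:
\begin{enumerate}
\item If $t\ge At^*$, then on every such dataset a Gaussian JL map satisfies the guarantee with probability at least $1-\delta$.
\item Let $\eps\le\eps_0$, $\lambda\ge\lambda_0$ and $n\ge2\max\{k,2^\lambda\}$, let $k\ge2$ in the case of partitions, and let $d$ be large enough in terms of the other parameters. If a random linear map $\R^d\to\R^t$ satisfies the one-sided guarantee with probability at least $1-\delta$ on every such dataset, then $t\ge t^*/A$.
\end{enumerate}
\end{theorem}

The first part combines Theorems~\ref{thm:both}, \ref{thm:centers} (with $\alpha=1$ for the value) and~\ref{thm:partitions}. The second is proved in Section~\ref{sec:lower}. Table~\ref{tab} compares the bounds with the earlier ones. With candidate centers and only $Q$ doubling, our bound for centers has an additional term $z^3\eps^{-2}$, and we do not know the optimal dependence on $z$ in that case.

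\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Guarantee & Upper bound of~\cite{JKSSY26} & Tight bound (Theorem~\ref{thm:all})\\
\hline
Value & $(\lambda+z)\log\frac z\eps+\log k$ & $\lambda+\log k+\log\log(4z)$\\
Centers & $(\lambda+z)\log\frac z\eps+\log k+\log\log\alpha$ & $\lambda+\log k+\log\log(4z\alpha^{1/z})$\\
Partitions & $\lambda\log\frac z\eps+\log k+\log\log n$ & $\lambda+\log k+z$\\
Centers and partitions & $\lambda\log\frac z\eps+\log k+\log\log n$ & $\lambda+\log k+\log\log(4n^{1/z})$\\
\hline
\end{tabular}
\caption{Target dimension in units of $z^2\eps^{-2}$, up to constants, for $\delta=\frac13$. In the right column, the first three rows assume that $n$ is large; in general each is capped by the fourth row.}\label{tab}
\end{table}

\subsection{Other related work}

Indyk and Naor~\cite{IN07} analyzed Gaussian maps on doubling sets for nearest-neighbor search, and their estimates were later used for facility location and spanning trees~\cite{NSIZ21,HJKY25}. Dallal and Krauthgamer~\cite{DK26} recently studied min-sum $k$-clustering. For that objective, in contrast with Theorem~\ref{thm:inf-partitions}, a Gaussian map does need a $\log\log n$ term to preserve all partitions. Approximation schemes for instances in which only the clients or only the candidates are doubling were given by Driemel et al.~\cite{DHPSY26}. The use of chaining to analyze random projections is well established; see~\cite{KM05,Sch06,Dir16,LMPV17}. Lower bounds for oblivious maps that preserve the norm of a single vector appear in~\cite{KMN11,JW13}.

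\subsection{Technical overview}

We take from~\cite{JKSSY26} the plan of fixing an optimal solution, whose centers we call \emph{anchors}, and examining $G$ on balls of geometrically varying radii around them. A union bound over all radii causes the $\log\log n$ term. To avoid it, one uses a union bound for a few radii and charges the remaining errors, on average, to the points that pay for those radii in the optimal solution. We measure the error in a ball by chaining instead of by a single net, which removes one source of the factor $\log\frac1\eps$.

\paragraph{Partitions.}
Consider a center at distance $\rho$ from an anchor, where $\rho$ is a scale at which $G$ happens to be inaccurate. If it serves many points that sit at the anchor, then the error is large, and these points contribute nothing to the optimum. This is why centers and partitions together need $\log\log n$.

In the cost of a partition, however, each center is optimal for its cluster. An optimal center stays at distance $\rho$ from the anchor only if it is pulled there by points at distance $\Omega(\rho)$ (Lemma~\ref{lem:pull}). We charge the error to those points. The distance of such a point from the anchor is controlled by its cost in the optimal solution, or by one of the $k^2$ distances between anchors, and both kinds of scales can be handled.

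Two more ingredients are needed. The best center in the target space might be a remote point that $G$ brought close, and we show that it can then be replaced. We also show that a point and its anchor see almost the same error towards \emph{every} candidate center (Lemma~\ref{lem:transfer}). This avoids a second source of $\log\frac1\eps$, and it makes any assumption on $P$ unnecessary.

\paragraph{Lower bounds.}
After a random rotation, any oblivious map acts on a fixed subspace like a Gaussian matrix followed by a fixed $t\times t$ matrix. By a change of measure, each coordinate axis is noticeably contracted with probability $e^{-O(\eps^2t/z^2)}$, independently. It then suffices to build datasets with many solutions, each spending a constant share of its cost along its own axis. The number $\Phi$ counts how many such solutions fit at different scales.

\section{Preliminaries}

Datasets are finite multisets, and $G(P)$ is indexed by $P$. The candidate set $Q$ is finite and nonempty, and $\opt:=\min\{\cost(P,C):C\subseteq Q,\ |C|\le k\}$. The discrete problem is the case $Q=P$. Throughout, $z\ge1$, $\lambda\ge1$, $0<\eps<\frac12$ and $0<\delta\le\frac13$. All implicit constants are absolute, and $A$ denotes a sufficiently large absolute constant. We write $B(x,R)$ for the closed Euclidean ball and $u_+:=\max\{u,0\}$. A maximum over an empty set is $0$.

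Fix an optimal solution, and call its centers \emph{anchors}. For $p\in P$, let $a_p$ be a nearest anchor and $r_p:=\|p-a_p\|$. For $v\in\R^P$ and $S\subseteq P$, put $\|v\|_S:=(\sum_{p\in S}|v_p|^z)^{1/z}$. Thus $\|r\|_P=\opt^{1/z}$.

\subsection{Doubling dimension and covers}

The \emph{doubling dimension} $\ddim(X)$ is the least $\lambda$ such that each ball of the metric space $X$ is covered by at most $2^\lambda$ of its balls of half the radius. A subset of $X$ has dimension at most $2\ddim(X)$, and a union of two sets of dimension at most $\lambda$ has dimension at most $2\lambda+1$. An \emph{$s$-cover} of $T$ is a subset of $T$ that has a point within distance $s$ of each point of $T$.

\begin{lemma}\label{lem:cover}
If $\ddim(X)\le\lambda$, $x\in\R^d$ and $0<s\le R$, then every $T\subseteq X\cap B(x,R)$ has an $s$-cover of size at most $(8R/s)^\lambda$.
\end{lemma}
\begin{proof}
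The set $T$ lies in a ball of $X$ of radius $2R$. Halve the radius $\lceil\log(4R/s)\rceil$ times, and keep one point of $T$ from each resulting ball that meets $T$.
\end{proof}

\subsection{Gaussian maps}

We write $\|X\|_{L_q}:=(\E|X|^q)^{1/q}$. For nonnegative random variables, we use the standard inequalities
\begin{align}
&\Pr(X>e\|X\|_{L_q})\le e^{-q},\label{eq:markov}\\
&\big\|\max_iX_i\big\|_{L_q}\le\Big(\sum_i\|X_i\|_{L_q}^q\Big)^{1/q},\label{eq:max}\\
&\big\|\,\|(X_p)_p\|_S\big\|_{L_q}\le\big\|(\|X_p\|_{L_q})_p\big\|_S\qquad\text{for }q\ge z.\label{eq:mink}
\end{align}

\paragraph{Parameters.}
Each upper bound below assumes $t\ge Az^2\eps^{-2}\mu$ for some expression $\mu$. In its proof, $\eta$ is a sufficiently small constant times $\eps/z$, and $q$ is a sufficiently large constant times $\mu$. We choose $A$ last, so that $\sqrt{q/t}$ is as small a constant multiple of $\eta$ as needed. By~\eqref{eq:markov}, a variable with $L_q$ norm $O(s\sqrt{q/t})$ then exceeds $\eta s$ with probability at most $e^{-q}$.

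\medskip
Let $G$ be a Gaussian JL map, and define the error process
\[
Z(x):=\|Gx\|-\|x\| .
\]
\begin{lemma}[{\cite{Sch06}; see~\cite[Theorem 1.3]{LMPV17}}]\label{lem:incr}
For all $x,y\in\R^d$ and $q\ge1$, we have $\|Z(x)-Z(y)\|_{L_q}=O(\sqrt{q/t})\,\|x-y\|$.
\end{lemma}

Dudley's inequality with tail bounds~\cite[Theorem 8.1.6]{Ver18} therefore shows, for a finite $T\subset\R^d$ whose smallest $s$-cover has size $\mathcal N(s)$, that
\begin{equation}\label{eq:dudley}
\Big\|\max_{x,y\in T}|Z(x)-Z(y)|\Big\|_{L_q}=O(t^{-1/2})\Big(\int_0^{\diam T}\!\sqrt{\ln\mathcal N(s)}\,ds+\sqrt q\,\diam T\Big).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $X$ be finite with $\ddim(X)\le\lambda\le q$, and let $x,y\in\R^d$ and $R\ge0$. Both
\[
\max_{c\in X\cap B(x,R)}|Z(c-y)-Z(x-y)|\qquad\text{and}\qquad D_x(R):=\max_{u,v\in X\cap B(x,R)}|Z(u-v)|
\]
have $L_q$ norm $O(R\sqrt{q/t})$.
\end{lemma}
\begin{proof}
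Let $T_0:=X\cap B(x,R)$. Apply~\eqref{eq:dudley} to $(T_0\cup\{x\})-y$ and to $(T_0-T_0)\cup\{0\}$. These sets have diameter $O(R)$, and by Lemma~\ref{lem:cover} they satisfy $\mathcal N(s)\le1+(16R/s)^{2\lambda}$ for $s\le R$. So the integral is $O(R\sqrt\lambda)$.
\end{proof}

\subsection{Local distortion}

The next quantity records both the error inside a ball and the intrusion of candidates from outside it.

\begin{definition}
For $x\in\R^d$ and $R\ge0$, let $\Gamma_x(R)$ be the least $\gamma\ge0$ such that every $c\in Q\cap B(x,R)$ has $|Z(c-x)|\le\gamma$, and every other $c\in Q$ has $\|G(c-x)\|\ge R-\gamma$.
\end{definition}

It follows directly that $\Gamma_x$ is nondecreasing, and that for $c\in Q$ and $C\subseteq Q$,
\begin{align}
&\|G(c-x)\|\ge\min\{\|c-x\|,R\}-\Gamma_x(R),\label{eq:far}\\
&\dist(x,C)\le R\quad\Longrightarrow\quad|\dist(Gx,G(C))-\dist(x,C)|\le\Gamma_x(R).\label{eq:nn}
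\end{align}
The treatment of remote candidates in the next proof follows~\cite{IN07}; see also~\cite{HJKY25}.

\begin{lemma}\label{lem:gamma}
If $\ddim(Q)\le\lambda\le q$, then $\|\Gamma_x(R)\|_{L_q}=O(R\sqrt{q/t})$.
\end{lemma}
\begin{proof}
Since $\Gamma_x(0)=0$, we may assume $x=0$ and $R=1$. Let $j_0$ be a large constant, and let $\mathcal E$ be the event that some $c\in Q$ with $\|c\|>2^{j_0}$ has $\|Gc\|<1$. Then
\[
\Gamma_0(1)\le\max_{c\in Q\cap B(0,2^{j_0})}|Z(c)|+\mathbf 1_{\mathcal E},
\]
and Lemma~\ref{lem:chain} bounds the first term. If $t<20\lambda$, the second is trivially $O(\sqrt{q/t})$. Assume $t\ge20\lambda$.

For $j\ge j_0$, take a $1$-cover of $\{c\in Q:2^j<\|c\|\le2^{j+1}\}$ of size at most $2^{(j+4)\lambda}\le2^{jt/4}$, and let $u$ be one of its points. Lemma~\ref{lem:chain} with moment $jt$ and~\eqref{eq:markov} give a constant $A_1$ such that, with probability at least $1-e^{-jt}$, all $c\in Q\cap B(u,1)$ satisfy $\|G(c-u)\|\le A_1\sqrt j$. The chi-squared bound $\Pr(\|Gu\|\le\theta\|u\|)\le(\sqrt e\,\theta)^t$ (see~\cite{DG03}) gives
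\[
\Pr(\|Gu\|\le A_1\sqrt j+1)\le\big(\sqrt e\,(A_1\sqrt j+1)2^{-j}\big)^t\le2^{-jt/2}.
\]
Hence $\Pr(\mathcal E)\le\sum_{j\ge j_0}2\cdot2^{-jt/4}\le e^{-t}$, and $\|\mathbf 1_{\mathcal E}\|_{L_q}\le e^{-t/q}\le\sqrt{q/t}$.
\end{proof}

\section{A first upper bound: Centers and partitions}

We begin with the strongest guarantee. The proof follows~\cite[Section 3]{JKSSY26}, with Lemma~\ref{lem:chain} in place of nets.

\begin{theorem}\label{thm:both}
Let $Q=P$, $|P|\le n$, $\ddim(P)\le\lambda$ and $t\ge Az^2\eps^{-2}(\lambda+\log\frac k\delta+\log\log(4n^{1/z}))$. With probability at least $1-\delta$, every $f\colon P\to P$ with at most $k$ distinct values satisfies
\[
\sum_{p\in P}\|Gp-Gf(p)\|^z\in(1\pm\eps)\sum_{p\in P}\|p-f(p)\|^z .
\]
\end{theorem}
\begin{proof}
Let $\omega:=\opt^{1/z}$ and $\tau:=\omega n^{-1/z}$. For an anchor $a$, let $\mathcal L_a$ consist of the numbers $2^{1-j}\omega$, $j=0,1,\dots$, that are at least $\tau$, and of the numbers $2\|a-b\|$ for all anchors $b$. Then $|\mathcal L_a|\le k+\log(4n^{1/z})$. By Lemma~\ref{lem:chain} with $X=P$ and a union bound, with probability at least $1-\delta$ we have $D_a(s)\le\eta s$ for all anchors $a$ and all $s\in\mathcal L_a$.

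Given $p,c\in P$, let $a:=a_p$ and $R:=\max\{r_p,\|c-a\|,\tau\}$. We claim that $\mathcal L_a$ contains some $s\in[R,3R]$. This is clear if $R\le2\omega$. Otherwise $R=\|c-a\|>2r_c$, and $s=2\|a-a_c\|$ works. Since $p,c\in B(a,s)$,
\[
|Z(p-c)|\le3\eta R\le3\eta(\|p-c\|+r_p+\tau).
\]
Let $d_p:=\|p-f(p)\|$ and $d'_p:=\|Gp-Gf(p)\|$. As $\|d\|_P\ge\omega$, we get $\|d'-d\|_P\le3\eta(\|d\|_P+2\omega)\le9\eta\|d\|_P$. Thus $\|d'\|_P^z\in(1\pm9\eta)^z\|d\|_P^z$, as required.
\end{proof}

\section{Improved upper bound for all centers}

This section proves Theorem~\ref{thm:inf-centers} in the more general setting of candidate centers.

\begin{theorem}\label{thm:centers}
Let $\alpha\ge1$, and assume one of the following.
\begin{enumerate}[(i)]
\item $\ddim(P\cup Q)\le\lambda$ and $t\ge Az^2\eps^{-2}(\lambda+\log\frac k\delta+\log\log(4z\alpha^{1/z}))$.
\item $\ddim(Q)\le\lambda$ and $t\ge Az^2\eps^{-2}(\lambda+\log\frac k\delta+z+\log\log(4\alpha))$.
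\end{enumerate}
With probability at least $1-\delta$, every $C\subseteq Q$ with $|C|\le k$ and $\min\{\cost(P,C),\cost(G(P),G(C))\}\le\alpha\opt$ satisfies
\[
\cost(G(P),G(C))\in(1\pm\eps)\cost(P,C).
\]
\end{theorem}

If $\opt=0$, the theorem holds because $G$ is almost surely injective on $P\cup Q$. So we scale to $\opt=1$. For an anchor $a$, let $n_a$ be the number of points with $a_p=a$, and discard anchors with $n_a=0$. Define
\[
\tau_a:=(kn_a)^{-1/z},\qquad H_a:=8(\alpha/n_a)^{1/z},\qquad \mathcal R_a:=\{2^{-j}H_a:j=0,1,\dots\}\cap[\tau_a,H_a].
\]
Note that $\sum_an_a\tau_a^z\le1$. Call $p$ \emph{near} if $r_p\le zH_{a_p}$, and \emph{far} otherwise. Let $N_a$ be the set of near points with anchor $a$. For far $p$, put $X_p:=\Gamma_p(2r_p)/r_p$. The next lemma is proved in Section~\ref{sec:events}.

\begin{lemma}\label{lem:events}
With probability at least $1-\delta$, all of the following hold.
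\begin{enumerate}[(a)]
\item $\sum_{p\in P}\|G(p-a_p)\|^z\le3^z$.
\item $\Gamma_a(H_a)<H_a/2$ for every anchor $a$.
\item $\sum_{p\in N_a}\Gamma_p(r_p+R)^z\le\eta^z\sum_{p\in N_a}(r_p+R)^z$ for every anchor $a$ and every $R\in\mathcal R_a$.
\item $\sum_{p\text{ far}}zX_pe^{zX_p}r_p^z\le z\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
Assume these events. Let $C$ be as in the theorem, and put $d_p:=\dist(p,C)$, $d'_p:=\dist(Gp,G(C))$ and $\rho_a:=\dist(a,C)$. Note that $\|d\|_P\ge1$.

\paragraph{Every anchor has a center nearby.}
We claim that $\rho_a\le H_a$. If $\|d\|_P^z\le\alpha$, sum $\rho_a\le d_p+r_p$ in $\ell_z$ over the points with anchor $a$ to get $n_a^{1/z}\rho_a\le\alpha^{1/z}+1$. If $\|d'\|_P^z\le\alpha$, the same argument and (a) give $n_a^{1/z}\dist(Ga,G(C))\le\alpha^{1/z}+3$, so $\dist(Ga,G(C))\le H_a/2$. Then~\eqref{eq:far} and (b) give $\min\{\rho_a,H_a\}<H_a$. The claim follows in both cases.

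\paragraph{Near points.}
Let $R_a$ be the smallest element of $\mathcal R_a$ with $R_a\ge\rho_a$, so that $R_a\le2(\rho_a+\tau_a)$. For $p\in N_a$,
\[
d_p\le r_p+R_a\le3r_p+2d_p+2\tau_a .
\]
By~\eqref{eq:nn}, $|d'_p-d_p|\le\Gamma_p(r_p+R_a)$. So on the set $N$ of all near points, (c) gives $\|d'-d\|_N\le\eta(3+2\|d\|_P+2)\le7\eta\|d\|_P$. Consequently
\[
\big|\|d'\|_N^z-\|d\|_N^z\big|\le7z\eta(1+7\eta)^{z-1}\|d\|_P^z=O(z\eta)\|d\|_P^z .
\]

\paragraph{Far points.}
Here $d_p\le r_p+H_{a_p}\le(1+\frac1z)r_p\le2r_p$, so $|d'_p-d_p|\le X_pr_p$ by~\eqref{eq:nn}. Hence
\[
|(d'_p)^z-d_p^z|\le zX_p\big(1+\tfrac1z+X_p\big)^{z-1}r_p^z\le e\cdot zX_pe^{zX_p}r_p^z .
\]
By (d), these errors sum to at most $ez\eta$. The total error is therefore $O(z\eta)\|d\|_P^z\le\eps\cost(P,C)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:events}}\label{sec:events}

Let $J:=2+\log(32z(\alpha k)^{1/z})$. We use $O(kJ)$ events, each of which fails with probability at most $e^{-q}$. Since $J=O(k\log(4z\alpha^{1/z}))$, the total failure probability is at most $\delta$ under either hypothesis. Lemma~\ref{lem:gamma} applies in both cases, as $\ddim(Q)\le2\lambda\le q$.

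\paragraph{Event (a).}
By Lemma~\ref{lem:incr}, the $L_{qz}$ norm of $\|G(p-a_p)\|$ is at most $(1+O(\sqrt{qz/t}))r_p\le1.1r_p$. Apply~\eqref{eq:mink} and~\eqref{eq:markov} with moment $qz$, noting that $1.1e<3$.

\paragraph{Event (b).}
This follows from Lemma~\ref{lem:gamma} and~\eqref{eq:markov}.

\paragraph{Event (c).}
Under (ii) we have $q\ge z$. Lemma~\ref{lem:gamma}, \eqref{eq:mink} and~\eqref{eq:markov} then give the inequality for each of the at most $kJ$ pairs $(a,R)$.

Under (i), define $D_a$ with $X=P\cup Q$. For $p\in P\cap B(a,s)$ we have
\[
\Gamma_p(s)\le D_a(2s)+\Gamma_a(2s).
\]
Indeed, a candidate $c\in B(a,2s)$ has $|Z(c-p)|\le D_a(2s)$. Any other candidate has $\|c-p\|>s$ and $\|G(c-p)\|\ge(2s-\Gamma_a(2s))-(s+D_a(2s))$. By Lemmas~\ref{lem:chain} and~\ref{lem:gamma}, we may require $D_a(2s)+\Gamma_a(2s)\le\eta s/2$ for the at most $J$ radii $s=2^i\tau_a\le4zH_a$, $i\ge0$. For $p\in N_a$ and $R\in\mathcal R_a$, one of these radii lies between $r_p+R$ and $2(r_p+R)$. Thus $\Gamma_p(r_p+R)\le\eta(r_p+R)$, and (c) holds term by term.

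\paragraph{Event (d).}
Expand the exponential and apply Lemma~\ref{lem:gamma} with moments $mq$:
\[
\|zX_pe^{zX_p}\|_{L_q}\le\sum_{m\ge1}\frac{z^m\|X_p\|_{L_{mq}}^m}{(m-1)!}\le\sum_{m\ge1}\frac{m^{m/2}}{(m-1)!}\,\big(O(z\sqrt{q/t})\big)^m=O(z\sqrt{q/t}).
\]
Since $\sum_pr_p^z=1$, the triangle inequality in $L_q$ and~\eqref{eq:markov} give (d).\qed

\section{All partitions without the $\log\log n$ term}

We now prove Theorem~\ref{thm:inf-partitions}, again with candidate centers. For a nonempty cluster $S\subseteq P$, let $T(S)$ be its set of allowed centers. Either $T(S)=Q$ for all $S$, or $Q=P$ and $T(S)=S$ for all $S$; the second choice is the one in the introduction. Define
\[
F(S):=\min_{c\in T(S)}\Big(\sum_{p\in S}\|p-c\|^z\Big)^{1/z},\qquad F'(S):=\min_{c\in T(S)}\Big(\sum_{p\in S}\|Gp-Gc\|^z\Big)^{1/z}.
\]

\begin{theorem}\label{thm:partitions}
Let $\ddim(Q)\le\lambda$ and $t\ge Az^2\eps^{-2}(\lambda+\log\frac k\delta+z)$. With probability at least $1-\delta$, every partition of $P$ into at most $k$ nonempty parts $S_i$ satisfies
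\[
\sum_iF'(S_i)^z\in(1\pm\eps)\sum_iF(S_i)^z .
\]
\end{theorem}

We need a version of $\Gamma$ that also controls smaller scales. Let $\Gamma^*_a(0):=0$, and for $R>0$ let
\[
\Gamma^*_a(R):=\sup_{0<s\le R}(R/s)^{1-1/z}\,\Gamma_a(s).
\]
This is nondecreasing in $R$ and at least $\Gamma_a(R)$. All the randomness is handled by the following lemma, proved in Section~\ref{sec:budgets}.

\begin{lemma}\label{lem:budgets}
With probability at least $1-\delta$, there are numbers $Y_p\ge0$ with $\|Y\|_P\le\eta\|r\|_P$ that have the following property. For every $p\in P$, every anchor $a$ and every $c\in Q$, writing $E_p:=Y_p+4\eta\|p-a\|$,
\begin{enumerate}[(a)]
\item $|Z(c-p)-Z(c-a)|\le E_p+2\eta\|c-a\|$;
\item $|Z(p-a)|\le E_p$;
\item $\Gamma^*_a(16\|p-a\|)\le E_p$.
\end{enumerate}
\end{lemma}

The next lemma expresses that an optimal center must be pulled away from $a$ by distant points. We will apply it in both spaces.

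\begin{lemma}\label{lem:pull}
Let $S$ and $T$ be nonempty finite multisets in a Euclidean space, and let $a$ be a point with $\dist(a,T)\le\dist(a,S)$. Let $c$ minimize $\sum_{p\in S}\|p-c\|^z$ over $T$. Put $\ell_p:=\|p-a\|$ and $\rho:=\|c-a\|$. If $\rho>0$, then
\[
|S|\le14^z\sum_{p\in S:\ \ell_p>\rho/4}(\ell_p/\rho)^{z-1}.
\]
\end{lemma}
\begin{proof}
Scale to $\rho=1$. Let $I:=\{p\in S:\ell_p\le\frac14\}$, and let $L$ be the sum on the right. Clearly $|S\setminus I|\le4^{z-1}L$. If $I$ is nonempty, some $c'\in T$ has $\|c'-a\|\le\frac14$. Moving the center from $c$ to $c'$ saves each $p\in I$ at least $(\frac34)^z-(\frac12)^z\ge\frac13(\frac34)^z$. A point $p\notin I$ has $\|p-c'\|\le2\ell_p$, so it loses at most $z(2\ell_p)^{z-1}\|c-c'\|\le\frac54z(2\ell_p)^{z-1}$. By the optimality of $c$, we obtain $|I|\le\frac{15}8z(\frac83)^zL\le10^zL$.
\end{proof}

\begin{lemma}\label{lem:cluster}
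On the event of Lemma~\ref{lem:budgets}, every nonempty $S\subseteq P$ satisfies
\[
|F'(S)-F(S)|=O\big(\eta F(S)+\eta\|r\|_S+\|Y\|_S\big).
\]
\end{lemma}
\begin{proof}
Abbreviate $F,F',T$. For every anchor $a$ we have $a\in T$ or $T=S$, so $\dist(a,T)\le\dist(a,S)$ in both spaces. In each direction below we choose a center $c\in T$ and an anchor $a$, let $E_p$ refer to this anchor, and write
\[
\rho:=\|c-a\|,\qquad\rho':=\|G(c-a)\|,\qquad\ell_p:=\|p-a\|,\qquad\ell'_p:=\|G(p-a)\|.
\]
We refer to the parts of Lemma~\ref{lem:budgets} as (a), (b), (c). Part (c) implies
\begin{equation}\label{eq:charge}
0<\rho\le16\ell_p\quad\Longrightarrow\quad|\rho'-\rho|\le\Gamma_a(\rho)\le\Big(\frac{\rho}{16\ell_p}\Big)^{1-1/z}E_p .
\end{equation}

\paragraph{Expansion.}
Let $c$ attain $F$, and let $a$ be an anchor nearest to $c$. For $p\in S$ we have $\rho\le\|c-a_p\|\le\|p-c\|+r_p$ and $\ell_p\le\|p-c\|+\rho$. Therefore
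\[
\eta\rho|S|^{1/z}+\|E\|_S=O(\eta F+\eta\|r\|_S+\|Y\|_S).
\]
Put $\sigma:=|\rho'-\rho|$. By (a), $\|G(p-c)\|\le\|p-c\|+\sigma+E_p+2\eta\rho$. If $\sigma>0$, then $\rho>0$, and~\eqref{eq:charge} gives $\sigma^z(\ell_p/\rho)^{z-1}\le E_p^z$ whenever $\ell_p>\rho/4$. Lemma~\ref{lem:pull} now yields $\sigma|S|^{1/z}\le14\|E\|_S$. Hence $F'\le F+O(\eta F+\eta\|r\|_S+\|Y\|_S)$.

\paragraph{Contraction.}
Let $c$ attain $F'$, and let $a$ be an anchor minimizing $\|G(c-a)\|$. Part (b) for the anchor $a_p$ gives $\|G(p-a_p)\|\le2r_p+Y_p$. So for $p\in S$,
\[
\rho'\le\|G(p-c)\|+2r_p+Y_p,\qquad\ell'_p\le\|G(p-c)\|+\rho',\qquad\ell_p\le2(\ell'_p+Y_p),
\]
where the last inequality uses (b) and $\eta\le\frac18$. Therefore
\[
\eta\rho'|S|^{1/z}+\|E\|_S=O(\eta F'+\eta\|r\|_S+\|Y\|_S).
\]
We will show that $F\le F'+O(\eta\rho'|S|^{1/z}+\|E\|_S)$. This finishes the proof, since it is needed only when $F'\le F$.

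\paragraph{Case 1, $\rho\le2\rho'$.}
We keep the center $c$. Put $\sigma:=(\rho-\rho')_+\le\rho'$. By (a),
\[
\|p-c\|\le\|G(p-c)\|+\sigma+E_p+4\eta\rho' .
\]
It remains to bound $\sigma|S|^{1/z}$, so assume $\sigma>0$; then $\rho,\rho'>0$. We claim that every $p$ with $\ell'_p>\rho'/4$ satisfies
\[
\sigma^z(\ell'_p/\rho')^{z-1}\le(8E_p)^z .
\]
If $\ell'_p\le2\ell_p$, then $\rho\le2\rho'<16\ell_p$ and $\rho/(16\ell_p)\le\rho'/\ell'_p$, so the claim follows from~\eqref{eq:charge}. If $\ell'_p>2\ell_p$, then $\ell'_p\le2E_p$ by (b), and the left side is at most $\rho'(\ell'_p)^{z-1}\le4(\ell'_p)^z\le(8E_p)^z$. Lemma~\ref{lem:pull}, applied in the target space, now gives $\sigma|S|^{1/z}\le112\|E\|_S$.

\paragraph{Case 2, $\rho>2\rho'$.}
We replace $c$ by a point $c'\in T$ nearest to $a$ in the original space. Then $\|c'-a\|\le\min\{\rho,\ell_p\}$ for every $p\in S$. By (c), $\Gamma_a(3\ell_p)\le E_p$.

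If $\rho\le3\ell_p$, then $\rho-\rho'\le E_p$, so $\rho\le2E_p$ and $\rho'\le E_p$. Using (b),
\[
\|p-c'\|\le\ell_p+\rho\le\ell'_p+3E_p\le\|G(p-c)\|+4E_p .
\]
If $\rho>3\ell_p$, then $\rho'\ge3\ell_p-E_p$ by~\eqref{eq:far}. Using (b) again,
\[
\|G(p-c)\|\ge\rho'-\ell'_p\ge2\ell_p-2E_p\ge\|p-c'\|-2E_p .
\]
Thus $F\le F'+4\|E\|_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partitions}]
Let $V:=(\sum_iF(S_i)^z)^{1/z}$, and define $V'$ likewise. There are at most $k$ parts, so $V\ge\|r\|_P$. By Lemma~\ref{lem:cluster} and the triangle inequality in $\ell_z$ over the parts,
\[
|V'-V|=O(\eta V+\eta\|r\|_P+\|Y\|_P)=O(\eta)V .
\]
Raising to the power $z$ gives the theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:budgets}}\label{sec:budgets}

Here $q\ge\max\{\lambda,z,\ln k\}$ and $t\ge q/\eta^2$. We first compare the errors seen from two base points. Define
\[
W(x,y):=\max_{c\in Q}\big(|Z(c-x)-Z(c-y)|-\eta\|c-y\|\big)_+ .
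\]

\begin{lemma}\label{lem:transfer}
For all $x,y\in\R^d$, we have $\|W(x,y)\|_{L_q}=O(\sqrt{q/t})\|x-y\|$.
\end{lemma}
\begin{proof}
Assume $x\ne y$, and scale to $\|x-y\|=1$. For $j\ge0$, let $V_j$ be the maximum of $|Z(c-x)-Z(c-y)|$ over $c\in Q\cap B(y,2^j)$. This set has a $1$-cover of size at most $2^{(j+3)\lambda}$. For a cover point $u$ and $c\in Q\cap B(u,1)$,
\[
|Z(c-x)-Z(c-y)|\le|Z(u-x)-Z(u-y)|+|Z(c-x)-Z(u-x)|+|Z(c-y)-Z(u-y)| .
\]
By Lemmas~\ref{lem:incr} and~\ref{lem:chain}, the maximum of the right side over these $c$ has $L_m$ norm $O(\sqrt{m/t})$ for all $m\ge\lambda$. Taking $m=2(j+1)q$ and using~\eqref{eq:max} over the cover, we get
\[
\|V_j\|_{L_{2q}}=O\big(\sqrt{(j+1)q/t}\big).
\]
Since $(v-b)_+\le v^2/(4b)$ for $b>0$,
\[
W(x,y)\le V_0+\sum_{j\ge1}(V_j-\eta2^{j-1})_+\le V_0+\sum_{j\ge1}\frac{V_j^2}{\eta2^{j+1}} .
\]
The $L_q$ norm of the right side is $O(\sqrt{q/t}+q/(\eta t))=O(\sqrt{q/t})$.
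\end{proof}

Next, rounding $s$ up to the form $2^{-j}R$ shows that $\Gamma^*_a(R)\le2\sup_{j\ge0}2^{j(1-1/z)}\Gamma_a(2^{-j}R)$. By Lemma~\ref{lem:gamma}, \eqref{eq:max} and $q\ge z$,
\begin{equation}\label{eq:star}
\|\Gamma^*_a(R)\|_{L_q}=O(R\sqrt{q/t})\Big(\sum_{j\ge0}2^{-jq/z}\Big)^{1/q}=O(R\sqrt{q/t}).
\end{equation}
Now define
\[
Y_p:=W(p,a_p)+\max_{\text{anchors }a}\Gamma^*_a(32r_p).
\]
By Lemma~\ref{lem:transfer}, \eqref{eq:star} and~\eqref{eq:max}, we have $\|Y_p\|_{L_q}=O(r_p\sqrt{q/t})$. By~\eqref{eq:mink} and~\eqref{eq:markov}, $\|Y\|_P\le\eta\|r\|_P$ with probability at least $1-e^{-q}$. We also require, for all anchors $a,b$, that
\[
W(b,a)\le\eta\|a-b\|\qquad\text{and}\qquad\Gamma^*_a(32\|a-b\|)\le\eta\|a-b\| .
\]
The total failure probability is at most $(2k^2+1)e^{-q}\le\delta$.

Fix $p,a,c$, and write $b:=a_p$. Since $r_p\le\|p-a\|$, we have $\|a-b\|\le2\|p-a\|$. Therefore
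\begin{align*}
|Z(c-p)-Z(c-a)|&\le W(p,b)+\eta\|c-b\|+W(b,a)+\eta\|c-a\|\\
&\le Y_p+2\eta\|a-b\|+2\eta\|c-a\|\le E_p+2\eta\|c-a\| .
\end{align*}
This is (a), and (b) is its special case $c=a$. Finally, $\|p-a\|\le2\max\{r_p,\|a-b\|\}$, so by monotonicity $\Gamma^*_a(16\|p-a\|)\le\max\{Y_p,\eta\|a-b\|\}\le E_p$. This is (c).\qed

\section{Lower bounds}\label{sec:lower}

We prove the second part of Theorem~\ref{thm:all}. Fix one of the one-sided guarantees. Call a dataset \emph{admissible} if it has at most $n$ points and doubling dimension at most $\lambda$. Let $\Pi\colon\R^d\to\R^t$ be a random linear map that satisfies the guarantee with probability at least $1-\delta$ on each admissible dataset. We may assume $t\le t^*$. In this section $Q=P$, $\eta:=\eps/z$, and $e_0,e_1,\dots$ are orthonormal vectors.

\subsection{A criterion for all oblivious linear maps}

\begin{definition}
A \emph{hard family} of size $N$ for a dataset $P$ is a list of assignments $f_1,\dots,f_N\colon P\to P$ with two properties.
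\begin{enumerate}
\item Each $f_j$ has \emph{share} at least $\frac13$ along $e_j$. That is, summing over the nonzero vectors $y=p-f_j(p)$, $p\in P$,
\[
\sum_y\|y\|^{z-2}\langle y,e_j\rangle^2\ge\frac13\sum_y\|y\|^z>0 .
\]
\item If a linear map reduces the cost $\sum_y\|y\|^z$ of some $f_j$ below $1-\eps$ times its value, then it violates the guarantee on $P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:criterion}
If an admissible dataset $P$ has a hard family of size $N$, and $d$ is sufficiently large, then $t\ge\Omega(\eta^{-2})\cdot\ln\max\{N/400,\ 1/(9\delta)\}$.
\end{lemma}

The proof uses three known facts.
\begin{itemize}
\item For fixed $t$ and $m$, take the upper left $t\times m$ block of a uniformly random $d\times d$ orthogonal matrix, and multiply it by $\sqrt d$. As $d\to\infty$, it converges in total variation to a matrix of independent standard Gaussians~\cite[Theorem 1]{Jia06}.
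\item A nonzero polynomial $h$ of degree at most $2$ in standard Gaussians satisfies $\Pr(|h|\le\theta\|h\|_{L_2})=O(\sqrt\theta)$ for all $\theta>0$~\cite[Theorem 8]{CW01}.
\item Such a polynomial also satisfies $\|h\|_{L_i}\le i\,\|h\|_{L_2}$ for all $i\ge1$, by hypercontractivity~\cite[Theorem 5.10]{Jan97}.
\end{itemize}

\begin{proof}
We use $P$ together with the admissible dataset $P_0:=\{0,e_1,2e_1,\dots,ke_1\}$. Its optimum is $1$, and after a linear map its optimum is the $z$-th power of the length of the image of $e_1$. Let both datasets lie in $\R^m\subseteq\R^d$.

\paragraph{Reduction to a Gaussian matrix.}
As in~\cite{KMN11}, rotate the input by a uniformly random orthogonal matrix $U$. Rotations preserve admissibility. By averaging, there is a fixed value of $\Pi$ for which the failure probabilities of $\Pi U$ on $P_0$ and on $P$ sum to at most $2\delta$. Write this value as $\sqrt d\,\Sigma V$, where $\Sigma$ is $t\times t$ and $V$ has orthonormal rows. By the first fact, for large $d$ we may replace $\Pi U|_{\R^m}$ by $\Sigma H$, where the columns $g_j:=He_j$ are independent standard Gaussian vectors in $\R^t$. The two failure probabilities now sum to at most $2.1\delta\le0.7$.

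\paragraph{Calibration.}
Let $g\sim N(0,I_t)$, $h(g):=\|\Sigma g\|^2-1$ and $\Psi:=\Sigma^\top\Sigma$. Success on $P_0$ implies $\|\Sigma g_1\|^z\in1\pm\eps$, and hence $|h(g_1)|\le4\eta$. This happens with probability at least $0.3$, so the second fact gives $\|h\|_{L_2}=O(\eta)$. Also $\E\|\Psi g\|^2=\|\Psi\|_F^2=\frac12\operatorname{Var}(h)=O(\eta^2)$. By Markov's inequality, for some absolute constant $A_1$,
\begin{equation}\label{eq:typical}
\Pr\big(\|\Sigma g\|^2\le1+A_1\eta\ \text{ and }\ \|\Psi g\|\le A_1\eta\big)\ge\tfrac12 .
\end{equation}

\paragraph{Short columns.}
Let $K\ge8$ be a constant chosen below. Call $g$ \emph{short} if $\|\Sigma g\|^2\le1-K\eta$ and $\|\Psi g\|\le A_1\eta$, and let $\pi$ be the probability of this. Put $\gamma:=(K+A_1)\eta$. We choose $\eps_0$ so that $\gamma\le\frac12$ and $K\eps\le1$. On the event~\eqref{eq:typical}, the vector $\sqrt{1-\gamma}\,g$ is short. The density of $N(0,(1-\gamma)I_t)$ with respect to $N(0,I_t)$ has second moment $(1-\gamma^2)^{-t/2}$. By Cauchy--Schwarz,
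\begin{equation}\label{eq:pi}
\pi\ge\tfrac14(1-\gamma^2)^{t/2}\ge\tfrac14e^{-\gamma^2t}.
\end{equation}
If $g_1$ is short, then $\|\Sigma g_1\|^z\le e^{-K\eps/2}<1-\eps$, so the map fails on $P_0$. Hence $\pi\le2.1\delta$, and~\eqref{eq:pi} gives $\gamma^2t\ge\ln\frac1{9\delta}$.

\paragraph{A short column contracts its assignment.}
Condition on a short value of $g_j$. Consider a unit vector $y=\beta e_j+u$ with $u\perp e_j$. Then $Hu=\|u\|g'$ for a standard Gaussian vector $g'$ that is independent of $g_j$. Expanding the square,
\[
\|\Sigma Hy\|^2\le1-K\eta\beta^2+\xi,\qquad\text{where }\ \xi:=|h(g')|+|\langle\Psi g_j,g'\rangle| .
\]
By the third fact, $\|\xi\|_{L_i}=O(i\eta)$ for all $i\ge1$. For $\eps\le\eps_0$, the power series of the exponential then gives $\E(e^{z\xi}-1)\le A_2\eps$, with $A_2$ independent of $K$. Moreover,
\[
\|\Sigma Hy\|^z\le e^{-K\eps\beta^2/2}\,e^{z\xi}\le1-\tfrac14K\eps\beta^2+(e^{z\xi}-1).
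\]
Apply this to the normalized vectors $p-f_j(p)$, and average with weights proportional to $\|p-f_j(p)\|^z$. The average of $\beta^2$ is at least $\frac13$. By Markov's inequality, with conditional probability at least $0.99$ the cost of $f_j$ is multiplied by at most $1-K\eps/12+100A_2\eps$. This is below $1-\eps$ for $K:=12(100A_2+2)$.

\paragraph{Counting.}
Suppose $N\pi\ge100$. By Chebyshev's inequality, at least $N\pi/2$ of the columns $g_1,\dots,g_N$ are short, with probability at least $0.96$. The expected number of short columns whose assignment is not contracted is at most $0.01N\pi$, so this number is below $N\pi/2$ with probability at least $0.98$. The map thus fails on $P$ with probability at least $0.94>0.7$, a contradiction. Hence $N\pi<100$, and~\eqref{eq:pi} gives $\gamma^2t\ge\ln(N/400)$.
\end{proof}

Let $N_0$ be a large constant, at least $400^2$. A hard family of size $N\ge N_0$ gives $t=\Omega(\eta^{-2}\log N)$ by Lemma~\ref{lem:criterion}. We now construct one family for each term of $t^*$. We may assume $N\ge N_0$ each time, since otherwise the term is $O(1)$ and is dominated by $\lambda$.

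Two observations simplify the constructions. First, a dataset for one center becomes a dataset for $k$ centers when we add $k-1$ points on the axis $e_0$, far from it and from each other, and assign each to itself. This changes neither the optimum nor the cost of our assignments. We refer to it as \emph{padding}, and it is allowed for datasets of at most $n/2$ points. Second, a set $\{0\}\cup\{s_je_j\}_j$ with $s_{j+1}\ge\frac43s_j>0$ embeds into the line with constant distortion. So any union of a constant number of such sets, their reflections and collinear sets has doubling dimension $O(1)\le\lambda_0$.

\subsection{The optimal value}

In this subsection all the assignments are optimal solutions. Contracting one of them violates the value guarantee, so the bounds apply to all four guarantees.

\paragraph{The terms $\lambda$ and $\log\frac1\delta$.}
As in~\cite{CW22}, take $P=\{e_1,\dots,e_N\}$, with $N:=\lfloor2^{\lambda/4}\rfloor$, and pad it. The result is admissible, and $N\ge N_0$ for large $\lambda_0$. Let $f_j$ use the center $e_j$. It is optimal and has share $\frac12$. Lemma~\ref{lem:criterion} gives $t=\Omega(\eta^{-2}(\lambda+\log\frac1\delta))$.

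\paragraph{The term $\log k$.}
As in~\cite{NSIZ21}, let $N:=\lfloor(k+1)/2\rfloor$. Take the points $10ie_0$ for $1\le i\le k+1-N$, and the points $10ie_0+e_i$ for $1\le i\le N$. These $k+1$ points have doubling dimension $O(1)$ and optimum $1$. Let $f_j$ send $10je_0+e_j$ to $10je_0$ and fix all other points. It is optimal and has share $1$.

\paragraph{The term $\log\min\{\log(4z),\log(4n^{1/z})\}$.}
Let $N:=\lfloor\min\{\log_{100}z,\frac1z\log_5\frac n2\}\rfloor$. Put $b:=\lceil4^z\rceil^{1/z}\in[4,5]$, so that $b^z$ is an integer. For each $i\in[N]$, the dataset contains $b^{(N-i)z}$ copies of $p_i:=b^ie_i$ and one copy of $c_i:=-s_ib^ie_i$. Here $s_i\in[s^-,s^+]$, where
\[
(1+s^-)^z=2N\qquad\text{and}\qquad(1+s^+)^z=4N .
\]
There are at most $5^{Nz}\le n/2$ points, and we pad them. Since $s^+\le(1+s^-)^2-1\le3s^-$, we have $\|c_{i+1}\|\ge\frac43\|c_i\|$, and the doubling dimension is $O(1)$. Since $z\ge100^N$, we have $\|c_j\|\le2\cdot5^N\ln(4N)/z\le z^{-1/2}$.

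In units of $b^{Nz}$, the cost of the single center $c_j$ is
\[
(1+s_j)^z+\sum_{i\ne j}\big(1+b^{-2i}\|c_j\|^2\big)^{z/2}+b^{-Nz}\sum_i\|c_i-c_j\|^z .
\]
The last two terms together are at most $(N-1)\sqrt e+1\le2N$. So this cost is at most $4N$ when $s_j=s^-$, and at least $4N$ when $s_j=s^+$, whatever the other $s_i$ are. The Poincar\'e--Miranda theorem~\cite{Kul97} states that continuous functions $h_1,\dots,h_N$ on an $N$-dimensional cube have a common zero if each $h_j$ is nonpositive on the lower $j$-th face and nonnegative on the upper one. We can therefore choose $s_1,\dots,s_N$ so that every $c_j$ has cost exactly $4N$.

A center $p_i$ is worse. For any $l\ne i$ with $l\le i+1$, the copies of $p_l$ alone cost at least $(26/25)^{z/2}>4N$. Hence the assignment $f_j$ with center $c_j$ is optimal. Its share is at least $(1+s_j)^z/(4N)\ge\frac12$.

\subsection{All centers, with or without partitions}

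We adapt the geometric scales of~\cite[Section 6]{JKSSY26}. Let $N:=\lfloor\frac1z\log_5\min\{\alpha,\frac n2\}\rfloor$, where $\alpha:=\infty$ for the guarantee on centers and partitions. The dataset consists of $M:=\lceil4^{Nz}\rceil$ copies of the origin and the points $c_j:=2^je_j$ for $j\in[N]$. There are at most $5^{Nz}\le n/2$ points, and we pad them.

Let $f_j$ use the center $c_j$. The copies of the origin cost $M2^{jz}$, and the other points cost at most $N2^{(N+1)z}\le M$, so the share is at least $\frac12$. Every single center costs at least $2^{Nz}$. Thus the cost of $f_j$ is at most $2M\opt\le5^{Nz}\opt\le\alpha\opt$, and contracting it violates the guarantee.

This gives $t=\Omega(\eta^{-2}\log N)$. Since $\log(4z\alpha^{1/z})=\log(4z)+\frac1z\log\alpha$, combining it with the previous subsection proves $t=\Omega(t^*)$ for both guarantees.

\subsection{All partitions}

Let $k\ge2$ and $N:=\lfloor\min\{2^z,\frac1z\log_5\frac n2\}\rfloor$, and let $b$ be as above. The dataset consists of the origin and, for each $i\in[N]$, of $b^{(N-i)z}$ copies of each of $b^ie_i$ and $-b^ie_i$. It has at most $5^{Nz}\le n$ points and doubling dimension $O(1)$.

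Consider the partition with two parts, the first of which contains exactly the copies of $\pm b^je_j$. In units of $b^{Nz}$, this part costs $2^z$, entirely along $e_j$. The other part is symmetric about the origin, which by convexity is an optimal center for it, and costs $2(N-1)$. Let $f_j$ be the resulting assignment. Its cost equals that of the partition, and its share is $2^z/(2^z+2N-2)\ge\frac13$. After any linear map, the partition costs at most as much as $f_j$. So $f_1,\dots,f_N$ is a hard family, and the proof of Theorem~\ref{thm:all} is complete.\qed

\subsection{Random signs}

The small-ball estimate in Lemma~\ref{lem:gamma} cannot be replaced by concentration alone, as the standard JL map with random signs shows.

\begin{proposition}\label{prop:signs}
Let $k=1$ and $z=2$, and let $\Pi$ have $t$ rows of independent uniform entries $\pm1/\sqrt t$. There is a dataset with $\ddim(P)=O(1)$ and $\log\log|P|=t+O(1)$ such that $\opt(\Pi(P))\le\frac34\opt(P)$ with probability at least $0.98$.
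\end{proposition}
\begin{proof}
Let $N:=2^{t+2}$ and $M:=6\cdot4^N$. Take $M$ copies of each of $\pm e_0$, and the points $v_j:=2^j(e_{2j-1}+e_{2j})$ for $j\in[N]$. Every center costs at least $4M$. The events $\Pi v_j=0$ are independent and have probability $2^{-t}$ each, so one of them occurs with probability at least $1-e^{-4}$. That center then costs at most $2M+\sum_i4\cdot4^i\le3M$ in the target space.
\end{proof}

\end{document}
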